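\documentclass[runningheads,10pt]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\len}{\mathrm{len}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\tO}{\widetilde{O}}

\title{Small kernels for spanning directed trees\\ with many leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Small kernels for spanning directed trees with many leaves}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Rooted $k$-Leaf Out-Branching} problem asks whether a digraph has
a spanning out-tree with a prescribed root and at least $k$ leaves. The
smallest kernel in the literature, found by Daligault and Thomass\'e in
2009, has $O(k^2)$ vertices. We prove that
\begin{itemize}
\item in an instance reduced by their rules one can compute, for every
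$t\ge 8$, a set of $O(kt\log k)$ vertices such that, if there is a solution,
then some solution has at least $k-O(k/t^2)$ of its leaves in this set;
\item for every fixed $\varepsilon>0$, the problem has a deterministic
kernel with $O(k^{5/4+\varepsilon})$ vertices on all digraphs.
\end{itemize}
The kernel is exact and has $k^2\log^{O(1)}k$ arcs. It follows that the
unrooted problem on $n$ vertices reduces to $n$ independent instances with
$O(k^{5/4+\varepsilon})$ vertices each.
\end{abstract}

\section{Introduction}\label{introsec}

We study how far the search for a spanning directed tree with many leaves
can be shrunk by polynomial time preprocessing. An {\em out-tree} in a
digraph $D$ is a tree whose arcs are directed away from one vertex, the
{\em root}. It is an {\em out-branching} if it contains all vertices of $D$,
and its {\em leaves} are its vertices without children. In the problem
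$k$-DMLOB we ask whether $D$ has an out-branching with at least $k$ leaves.
In {\sc Rooted} $k$-DMLOB, also called {\sc Rooted $k$-Leaf Out-Branching},
the root is part of the input.

Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{AFGKS} showed that
$k$-DMLOB is fixed parameter tractable on strongly connected and on acyclic
digraphs. They also proved that a strongly connected digraph of minimum
in-degree at least 3 with no $k$-leaf out-branching has only $O(k^3)$
vertices. Bonsma and Dorn \cite{BoDo} extended tractability to all digraphs
and improved the last bound to $O(k^2)$, which is tight. Single-exponential
algorithms were given in \cite{KLR,DGKY}.

Such bounds say that no-instances of a special kind are small. Kernelization
asks whether every instance can be made small. A {\em kernel} is a polynomial
time algorithm that turns an instance with parameter $k$ into an equivalent
instance of the same problem whose size and parameter are bounded by a
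function of $k$. For undirected graphs there is a kernel with $3.75k$ vertices
\cite{EFLR}. For digraphs, Fernau et al.\ \cite{FFLRSV} showed that $k$-DMLOB
has no polynomial kernel unless the polynomial hierarchy collapses, and gave a
kernel with $O(k^3)$ vertices for the rooted problem. Daligault and Thomass\'e
\cite{DT} reduced this to $O(k^2)$. They asked for a linear kernel and pointed
to long paths of 2-cycles as the obstacle. Linear kernels are known for acyclic
digraphs \cite{DGKY} and for digraphs excluding a fixed minor \cite{BKPS}.
Very recently, Kundu et al.\ \cite{KPSXZ} obtained a
$(1+\varepsilon)$-approximate kernel with $O(k/\varepsilon)$ vertices. For
exact kernels on general digraphs, the published bound is still quadratic.

Our main result, Theorem~\ref{mainth}, is a deterministic kernel for
{\sc Rooted} $k$-DMLOB with $O(k^{5/4+\varepsilon})$ vertices.

The first half of the proof is combinatorial. A digraph reduced as in
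\cite{DT} consists of $O(k)$ special vertices and $O(k)$ paths of 2-cycles,
and each path contains at most two leaves. We try to slide these leaves
towards an end of their path. A weighting argument shows that, for all but
$O(k/t^2)$ of the paths, they can be brought into a set of $O(kt\log k)$
vertices fixed in advance.

The second half deals with the remaining paths, which the algorithm cannot
identify. To reach their ends, an out-branching needs only $O(k/t^2)$ of the
arcs leaving them. We store all candidates for these arcs in a table, from
which the kernel can retrieve $K$ entries at a cost of about $k\sqrt K$
vertices. Once both ends of a path have been reached, the order of its vertices
no longer matters, and the path can be represented by $\log^{O(1)}k$ vertices.
The total is roughly $kt+k^{3/2}/t$, and we take $t=k^{1/4}$.

Our kernel encodes a verification procedure in a new instance, and it
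increases the parameter. This general method is not new. It appears in recent
kernels for $d$-{\sc Hitting Set} \cite{SX}, where selected elements are stored
in buckets by binary addresses, and for edge modification problems
\cite{meta}; see also \cite{fvs} on subquadratic vertex kernels for
{\sc Feedback Vertex Set}. Spreading a table over the lists of an expander is
the batch code construction of Ishai et al.\ \cite{IKOS}. What we add is the
bound on the number of exceptional paths, and a way of certifying directed
reachability with few table entries.

Section~\ref{prelim} collects notation and the known results that we use.
Section~\ref{locsec} defines locally optimal leaf sets, and
Section~\ref{cbsec} proves the combinatorial bounds. The kernel is built in
Section~\ref{kersec}. Section~\ref{dopsec} contains consequences and open
problems.

\section{Preliminaries}\label{prelim}

We write $V(D)$ and $A(D)$ for the vertex and arc sets of a digraph $D$, and
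$N^-(x)$ and $N^+(x)$ for the sets of in- and out-neighbors of $x$. We put
$[n]=\{1,\ldots,n\}$. If $T$ is an out-tree, then $T_w$ is the set consisting
of $w$ and its descendants. Throughout, $k\ge 2$. The notation $\tO$ hides a
factor $\log^{O(1)}k$, in which the exponent may depend on $\varepsilon$.

Let $r$ be the root of $D$ and let $L\subseteq V(D)\setminus\{r\}$. A vertex
is {\em $L$-reachable} if it is the last vertex of a directed path from $r$
whose other vertices are outside $L$. We call $L$ a {\em leaf set} if all
vertices are $L$-reachable. Equivalently, there is an out-branching rooted at
$r$ in which every vertex of $L$ is a leaf; we call it an {\em $L$-branching}.
Thus $(D,r,k)$ is a yes-instance if and only if there is a leaf set of size at
least $k$.

\begin{proposition}[\cite{DT}]\label{dtprop}
In polynomial time one can either solve an instance of {\sc Rooted} $k$-DMLOB
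or find an equivalent instance $(D,r,k)$ with $O(k^2)$ vertices and a set
$Q\subseteq V(D)$, with $r\in Q$ and $|Q|\le 30k$, such that the following
holds. The set $W=V(D)\setminus Q$ is partitioned into $h\le 31k$ paths, called
{\em bipaths}. Every bipath $P=x_1\ldots x_m$ has {\em ends}
$x_0,x_{m+1}\in Q$, and
\begin{itemize}
\item[(a)] $N^-(x_i)=\{x_{i-1},x_{i+1}\}$ for all $i\in[m]$;
\item[(b)] every vertex of $Q$ has at most two in-neighbors on $P$.
\end{itemize}
\end{proposition}

Here $Q$ consists of $r$ and the special vertices of \cite{DT}, and the bounds
are Theorems 3 and 4 there. Property (b) follows from Rule (3) of \cite{DT}:
among three in-neighbors on $P$, the outer two separate the middle one from
$r$. From now on $(D,r,k)$ is an instance as in Proposition~\ref{dtprop}. The
ends of a bipath are not counted among its vertices.

A bipath $P$ can be numbered $x_0,x_1,\ldots,x_{m+1}$ starting from either end.
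We call these two numberings the {\em sides} of $P$. For a side $\sigma$, a
vertex $w\in Q$ and a set $L$, we define
\begin{align*}
e(\sigma)&=x_0,\\
\pos(\sigma,w)&=\min\{p\in[m]:\ x_pw\in A(D)\},\\
\len_L(\sigma)&=\max\{p\le m:\ x_1,\ldots,x_p\notin L\}.
\end{align*}
The minimum of the empty set is $\infty$, and $\len_L(\sigma)=0$ if $x_1\in L$.
The set $L\cap P$ is the {\em gap} of $P$. Since a bipath can be entered only
from its ends, we have the following.

\begin{fact}\label{sidefact}
Let $w\in Q$.
\begin{itemize}
\item[(a)] If $e(\sigma)$ is $L$-reachable, $e(\sigma)\notin L$ and
$\pos(\sigma,w)\le\len_L(\sigma)$, then $w$ is $L$-reachable.
\item[(b)] If the parent of $w$ in an $L$-branching lies on a bipath $P$, then
$P$ has a side $\sigma$ such that $e(\sigma)$ is a proper ancestor of $w$ and
$\pos(\sigma,w)\le\len_L(\sigma)$.
\end{itemize}
\end{fact}

We call $L\subseteq V(D)\setminus\{r\}$ {\em admissible} if every bipath $P$
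satisfies two conditions. First, its gap is empty, a single vertex or two
consecutive vertices. Second, either no end of $P$ is in $L$, or some side
$\sigma$ of $P$ has $e(\sigma)\notin L$ and $\len_L(\sigma)\ge |P|-1$.

\begin{fact}\label{admfact}
A set $L$ is a leaf set if and only if it is admissible and every vertex of
$Q$ is $L$-reachable.
\end{fact}

Indeed, a vertex lying strictly between two vertices of a gap is not
$L$-reachable, and if one end of $P$ is in $L$, then all of $P$ must be reached
from the other end. Conversely, the two conditions allow us to reach each
vertex of $P$ from an end outside $L$.

We also use two standard constructions. The second is a weak form of the
unbalanced expanders of Guruswami, Umans and Vadhan.

\begin{proposition}[\cite{Benes}]\label{benes}
For every $d\ge1$ one can construct, in time $2^{O(d)}$, an acyclic digraph
with $O(d2^d)$ vertices and arcs, $2^d$ inputs and $2^d$ outputs, in which
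every bijection from the inputs to the outputs is realized by vertex-disjoint
directed paths.
\end{proposition}

\begin{proposition}[\cite{GUV}]\label{guv}
Fix $\varepsilon>0$. Given $S\ge K\ge2$, one can construct in time $S^{O(1)}$
a bipartite graph with $S$ left vertices, each of degree at most
$\Delta=\log^{O(1)}S$, and at most $\Delta^2K^{1+\varepsilon}$ right vertices,
in which every set $X$ of at most $K$ left vertices has at least $|X|$
neighbors.
\end{proposition}

\section{Locally Optimal Leaf Sets}\label{locsec}

Fix an integer $t\ge8$. We first set aside the vertices of $W$ on which $Q$
depends heavily. For $U\subseteq W$ and $w\in Q$, let
$d_U(w)=|N^-(w)\cap U|$. The {\em load} of a vertex $x\in U$ is
$$\mu_U(x)=\sum_{w\in N^+(x)\cap Q}\frac1{d_U(w)}.$$

\begin{lemma}\label{loadlemma}
In polynomial time we can find $U\subseteq W$ such that
$|W\setminus U|=O(kt\log k)$ and $\mu_U(x)\le1/t$ for every $x\in U$.
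\end{lemma}
\begin{proof}
Start with $U=W$. While some $x\in U$ has $\mu_U(x)>1/t$, delete $x$ from $U$.
The deletion decreases the nonnegative quantity
$\sum_{w\in Q}\sum_{i=1}^{d_U(w)}1/i$ by exactly $\mu_U(x)$. Initially this
quantity is at most $|Q|(1+\ln|V(D)|)=O(k\log k)$.\qed
\end{proof}

We fix such a set $U$. The bound on the loads implies that
\begin{equation}\label{degineq}
d_U(w)\ge t\quad\mbox{for every $w\in Q$ with an in-neighbor in $U$.}
\end{equation}
For a bipath $P$ put $b_P=2(t+|P\setminus U|)$. Then
\begin{equation}\label{bineq}
\sum_P b_P=O(kt\log k).
\end{equation}

\begin{defn}
Let $L$ be admissible. The gap of $P$ is {\em deep} if it is nonempty and
$\len_L(\sigma)\ge b_P$ for both sides $\sigma$ of $P$. Otherwise it is
{\em shallow}. We use the same words for $P$ itself. A leaf set is {\em locally
optimal} if no leaf set can be obtained from it by replacing one deep gap with
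a shallow gap of two vertices on the same bipath.
\end{defn}

Such a replacement reduces the number of deep gaps and does not reduce the
size of the set. Hence every yes-instance has a locally optimal leaf set of
size at least $k$. Note also that, by admissibility, no end of a deep bipath
belongs to $L$.

Let $L$ be a locally optimal leaf set and let $T$ be an $L$-branching. Consider
a deep bipath $P=x_1\ldots x_m$. Its ends cannot be proper ancestors of each
other, so we may choose the numbering such that
\begin{equation}\label{orient}
\mbox{$x_{m+1}$ is not a proper ancestor of $x_0$ in $T$.}
\end{equation}
Let the gap be $\{x_i,\ldots,x_j\}$, where $j\in\{i,i+1\}$. As $x_i$ is a leaf,
the parent of $x_{i-1}$ is $x_{i-2}$. Continuing in this way on both sides of
the gap, we see that $T$ contains the paths $x_0x_1\ldots x_{i-1}$ and
$x_{m+1}x_m\ldots x_{j+1}$.

The last $b_P$ vertices of $P$ come after the gap. Split them into
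$t+|P\setminus U|$ pairs of consecutive vertices. At least $t$ of the pairs lie
in $U$. We choose $t$ of these and call them the {\em blocks} of $P$. Each block
would be a shallow gap. For a block $B$, let $C(B)$ be the set of vertices of
$Q$ whose parent is in $B$, and let
$$Z(B)=\bigcup_{w\in C(B)}T_w.$$

\begin{lemma}\label{exlemma}
For every block $B$ there is a vertex $w\in C(B)$ with
$N^-(w)\subseteq L\cup B\cup Z(B)$.
\end{lemma}
\begin{proof}
Use the notation above and let $B=\{x_s,x_{s+1}\}$, so $s>j$. Suppose that
every $w\in C(B)$ has an in-neighbor $y_w\notin L\cup B\cup Z(B)$. Make
$x_{p-1}$ the parent of $x_p$ for $i\le p\le s$, make $y_w$ the parent of $w$
for $w\in C(B)$, and keep all other parents. We check that following the new
parents always leads to $r$.

By (\ref{orient}), and since the gap consists of leaves, the path of $T$ from
$r$ to $x_0$ avoids $x_i,\ldots,x_m$. Hence it also avoids $C(B)$, and it is
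unchanged. Thus $x_1,\ldots,x_s$ lead to $r$. From a vertex outside $Z(B)$ we
follow old parents, none of which is in $C(B)$, until we arrive at $r$ or at
one of $x_i,\ldots,x_s$. So all vertices outside $Z(B)$ lead to $r$. These
include the vertices $y_w$, and therefore the vertices of $C(B)$ lead to $r$.
Now every vertex whose parent was changed leads to $r$, and hence so does every
vertex.

In the new out-branching no vertex of $L'=(L\setminus P)\cup B$ has a child.
Thus $L'$ is a leaf set, contrary to the local optimality of $L$.\qed
\end{proof}

\begin{lemma}\label{lamlemma}
Let $B$ and $B'$ be distinct blocks with $Z(B)\cap Z(B')\ne\emptyset$. Then,
possibly after exchanging $B$ and $B'$, we have $Z(B'')\subsetneq Z(B)$ for
every block $B''$ of the bipath containing $B'$.
\end{lemma}
\begin{proof}
There are $w\in C(B)$ and $w'\in C(B')$ with $T_w\cap T_{w'}\ne\emptyset$.
Since $B$ and $B'$ are disjoint, $w\ne w'$, and we may assume that $w$ is a
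proper ancestor of $w'$. The nearest proper ancestor of $w'$ in $Q$ is the end
$x_{m+1}$ of the bipath containing $B'$. Hence $x_{m+1}\in T_w$. For each block
$B''$ of this bipath, $Z(B'')$ consists of proper descendants of $x_{m+1}$.
Thus $Z(B'')\subseteq T_w\setminus\{w\}$.\qed
\end{proof}

\section{Combinatorial Bounds}\label{cbsec}

Each deep bipath has $t$ blocks, and by Lemma~\ref{exlemma} each block is
obstructed by a vertex of $Q$. Merely counting these vertices would bound the
number of deep bipaths by $O(k/t)$. The choice of $U$ gains a second factor
of~$t$.

\begin{theorem}\label{deepth}
A locally optimal leaf set has at most $\dfrac{20h}{t(t-1)}$ deep gaps.
\end{theorem}
\begin{proof}
Let $L$ be a locally optimal leaf set with $a$ deep gaps and let $T$ be an
$L$-branching. There are $at$ blocks. For each block $B$ choose a vertex $w(B)$
as in Lemma~\ref{exlemma}. These vertices are distinct, as their parents are.
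We say that $B$ is of {\em type 1} if at least half of the vertices of
$N^-(w(B))\cap U$ are in $L$, and of {\em type 2} otherwise.

If $B$ is of type 1, then $w(B)$ contributes at least $1/2$ to
$\sum_{x\in L\cap U}\mu_U(x)$. Since $|L\cap W|\le2h$, this sum is at most
$2h/t$. So there are at most $4h/t$ blocks of type~1.

Call a vertex of $W$ an {\em entry} if its parent is in $Q$. Each bipath has at
most two entries. Let $B$ be of type 2. The parent of $w(B)$ is in $U$, so by
(\ref{degineq}) more than $t/2$ in-neighbors of $w(B)$ lie in $U\setminus L$.
More than $t/2-2$ of them are outside $B$, and hence in $Z(B)$. By
Proposition~\ref{dtprop}(b), $Z(B)$ meets more than $t/4-1\ge t/8$ bipaths.
Since $Z(B)$ is a union of subtrees rooted in $Q$, it contains an entry of each
bipath that it meets. Thus $Z(B)$ contains at least $t/8$ entries.

Order the blocks of type 2 by inclusion of the sets $Z(B)$. By
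Lemma~\ref{lamlemma} these sets are distinct, and the minimal ones are pairwise
disjoint. There are at most $2h$ entries, so at most $16h/t$ blocks of type 2
are minimal.

Let $B$ be a block of type 2 that is not minimal. Choose a block $B'$ of type 2
with $Z(B')$ maximal subject to $Z(B')\subsetneq Z(B)$, and assign to $B$ the
bipath containing $B'$. We claim that this assignment is injective. Suppose
that distinct blocks $B_1$ and $B_2$ are assigned the same bipath $P$, by means
of $B_1'$ and $B_2'$. By Lemma~\ref{lamlemma}, both $Z(B_1)$ and $Z(B_2)$
properly contain $Z(B'')$ for every block $B''$ of $P$. So they intersect, and
we may assume that $Z(B_1)\subsetneq Z(B_2)$. Then
$Z(B_2')\subsetneq Z(B_1)\subsetneq Z(B_2)$, contrary to the choice of $B_2'$.
Hence at most $a$ blocks of type 2 are not minimal.

Altogether $at\le 4h/t+16h/t+a$, and the theorem follows.\qed
\end{proof}

Many arcs of an out-branching may leave the deep bipaths. However, few of them
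are needed to reach the ends of these bipaths.

\begin{lemma}\label{arclemma}
Let $L$ be a leaf set with $a$ deep gaps and let $T$ be an $L$-branching. Let
$R$ be the set of ends of the deep bipaths, and let $T^*$ be the smallest
subtree of $T$ containing $R\cup\{r\}$. Then at most $2a$ arcs of $T^*$ go from
a deep bipath to~$Q$.
\end{lemma}
\begin{proof}
For each such arc $xw$ the set $T_w\cap R$ is nonempty. Assign to the arc a
vertex of this set closest to $w$ in $T$. Suppose that two arcs $xw$ and $x'w'$
are assigned the same vertex $z$. Both lie on the path of $T$ from $r$ to $z$,
say with $xw$ first. Between $w$ and $x'$ this path enters the bipath of $x'$
from one of its ends, possibly $w$ itself. That end belongs to $T_w\cap R$ and
is closer to $w$ than $z$ is, a contradiction. So there are at most
$|R|\le 2a$ such arcs.\qed
\end{proof}

\section{Reachability formulas and kernelization algorithms}\label{kersec}

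It is convenient to pass through an intermediate problem. A {\em reachability
formula} consists of a digraph $H$ with a root $\rho$ of in-degree zero and a
CNF formula $\varphi$ whose variables are the vertices of $H-\rho$. A
{\em solution} is an assignment that satisfies $\varphi$ and in which every
true vertex can be reached from $\rho$ by a path of true vertices. (We regard
$\rho$ as true.) The {\em size} is the number of variables plus the number of
clauses. Neither the arcs of $H$ nor the lengths of the clauses count towards
the size.

\begin{lemma}\label{backlemma}
A reachability formula with $\nu\ge1$ variables and $\gamma$ clauses can be
turned in polynomial time into an instance of {\sc Rooted} $k$-DMLOB with
$3\nu+\gamma+1$ vertices, which is a yes-instance if and only if the formula
has a solution. The number of its arcs is $|A(H)|+4\nu$ plus the total length
of the clauses.
\end{lemma}
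\begin{proof}
For each variable $y$, add to $H$ two vertices $\bar y$ and $s_y$ and the arcs
$\rho\bar y$, $\bar yy$, $ys_y$ and $\bar ys_y$. For each clause add a vertex
with arcs from its literals. We ask for $2\nu+\gamma$ leaves and root $\rho$.

Given a solution, let $L$ consist of the false literals, the vertices $s_y$ and
the clause vertices. Then $|L|=2\nu+\gamma$. Each $\bar y$ is reached from
$\rho$, each true $y$ is reached within $H$, each false $y$ is reached from
$\bar y$, and the other vertices are reached from true literals. So $L$ is a
leaf set.

Conversely, because of $s_y$, no leaf set contains both $y$ and $\bar y$. Hence
a leaf set $L$ of size at least $2\nu+\gamma$ contains exactly one of them for
every $y$. Declare the literals outside $L$ true, and take an $L$-branching.
Each clause is satisfied by its parent. If $y$ is true, then $\bar y\in L$, so
the parent of $y$ is a true vertex of $H$. Thus the assignment is a
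solution.\qed
\end{proof}

A variable is {\em free} if its only incident arc comes from $\rho$. Free
variables behave as ordinary Boolean variables. A condition computed by a
circuit with $g$ gates of fan-in at most two can be imposed with $O(g)$ free
variables and clauses of bounded length, by introducing a variable for each
gate. We need two further gadgets. The first uses long clauses to store a
table.

\begin{lemma}\label{readlemma}
For every list of $s\ge1$ strings of $\lambda$ bits there is a CNF formula of
size $O(\lambda\sqrt s)$ and total length $O(\lambda s)$, with $\lambda$ output
variables, such that the outputs of its satisfying assignments are exactly the
strings of the list.
\end{lemma}
\begin{proof}
Put the strings in a $g\times g$ array, where $g=\lceil\sqrt s\rceil$,
repeating some of them if necessary. Let $c_{ijb}$ be bit $b$ of the string in
row $i$ and column $j$. Take variables $\alpha_1,\ldots,\alpha_g$ and
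$\beta_1,\ldots,\beta_g$, and use $O(g)$ gates to require that exactly one
$\alpha_i$ and exactly one $\beta_j$ be true. For $j\in[g]$ and
$b\in[\lambda]$, take a variable $y_{jb}$ and the clauses
$$\neg y_{jb}\vee\bigvee_{i:\,c_{ijb}=1}\alpha_i\qquad\mbox{and}\qquad
y_{jb}\vee\bigvee_{i:\,c_{ijb}=0}\alpha_i .$$
They hold exactly when the variables $y_{jb}$ spell out the chosen row. Two
more clauses for each $j$ and $b$ say that if $\beta_j$ is true, then output
$b$ equals $y_{jb}$.\qed
\end{proof}

We call this formula a {\em reader} for the list, and we make all its variables
free. The second gadget, a {\em router}, passes reachability between vertices
that carry equal labels. A {\em label} is a string of $\lambda$ variables or
constants.

\begin{lemma}\label{routelemma}
Let $X$ and $Y$ be sets, not necessarily disjoint, of at most $n$ labelled
vertices of a reachability formula, where $n\ge2$. We can add new {\em inner}
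vertices, free variables, arcs and clauses of bounded length,
$O(\lambda n\log n)$ in total, such that the inner vertices are entered only
from $X$, are left only towards $Y$, and the following holds.
\begin{itemize}
\item[(a)] If the new clauses are satisfied and a path of true vertices goes
from $x\in X$ through inner vertices to $y\in Y$, then $x$ and $y$ have equal
labels.
\item[(b)] Suppose the old variables have values, and $f$ is an injection from
a subset of $X$ to $Y$ such that $x$ and $f(x)$ always have equal labels. Then
the new clauses can be satisfied so that the true inner vertices are exactly
those of a family of paths, one from each such $x$ to $f(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take the digraph of Proposition~\ref{benes} with $d=\lceil\log_2n\rceil$. Add
arcs from the vertices of $X$ to distinct inputs and from distinct outputs to
the vertices of $Y$. Subdivide every new arc. Give each inner vertex a label of
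$\lambda$ new free variables. For each of the resulting arcs, require that if
both its vertices are true, then their labels are equal. This gives (a).

For (b), take paths realizing $f$ that have no inner vertex in common. Make
their inner vertices true, copy the label of the first vertex along each path,
and make all other inner vertices false. Each new arc is incident with a
subdividing vertex. If that vertex is true, then the arc lies on one of the
paths. So all new clauses hold.\qed
\end{proof}

\begin{theorem}\label{mainth}
For every fixed $\varepsilon>0$, {\sc Rooted} $k$-DMLOB has a deterministic
kernel with $O(k^{5/4+\varepsilon})$ vertices and $\tO(k^2)$ arcs.
\end{theorem}
\begin{proof}
We may assume that $\varepsilon\le1/2$. Apply Proposition~\ref{dtprop}. If it
solves the instance, we output a fixed instance with the same answer.
Otherwise put
$$t=\max\{8,\lceil k^{1/4}\rceil\},\qquad
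K=2\left\lceil\frac{620k}{t(t-1)}\right\rceil=O(\sqrt k),$$
and compute $U$ and the numbers $b_P$. By Theorem~\ref{deepth}, a yes-instance
has a leaf set of size at least $k$ with at most $K/2$ deep gaps. We construct
a reachability formula that has a solution if and only if $(D,r,k)$ is a
yes-instance, and then apply Lemma~\ref{backlemma}.

The formula guesses a set $L$ and tests it in two layers. The first layer
certifies that the ends of the deep bipaths are $L$-reachable. The second uses
this to certify that all of $Q$ is $L$-reachable.

\medskip\noindent{\em The set $L$.}
We use a free variable for each vertex of $Q\setminus\{r\}$, telling whether it
is in $L$, and $O(\log k)$ free variables for each side $\sigma$, giving
$\len_L(\sigma)$ in binary. For each bipath $P$ we require that its two numbers
both equal $|P|$ or have sum $|P|-1$ or $|P|-2$. They then determine the gap
of $P$. We require that $L$ be admissible and that $|L|\ge k$. All this takes
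$\tO(k)$ gates.

\medskip\noindent{\em The common part of the layers.}
For a side $\sigma$ of a bipath $P$, let
$$\Lambda(\sigma)=\{p\in[\,|P|\,]:\ p<b_P\ \mbox{ or }\ p\ge|P|-b_P-1\}.$$
If $P$ is shallow, then $\len_L(\sigma)\in\Lambda(\sigma)\cup\{0\}$. For
$c=1,2$, layer $c$ has vertices $q^c_{\vin}$ and $q^c_{\vout}$ for $q\in Q$,
and vertices $(\sigma,p)^c$ for all sides $\sigma$ and $p\in\Lambda(\sigma)$.
It has the following arcs:
\begin{itemize}
\item from $\rho$ to $r^c_{\vin}$, and from $q^c_{\vin}$ to $q^c_{\vout}$ for
$q\in Q$;
\item from $q^c_{\vout}$ to $w^c_{\vin}$ whenever $q,w\in Q$ and $qw\in A(D)$;
\item for each side $\sigma$, a path that starts at $e(\sigma)^c_{\vout}$ and
visits the vertices $(\sigma,p)^c$ in increasing order of $p$;
\item from $(\sigma,p)^c$ to $w^c_{\vin}$ whenever $p$ is the least element of
$\Lambda(\sigma)$ with $p\ge\pos(\sigma,w)$.
\end{itemize}
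We allow $q^c_{\vout}$ to be true only if $q\notin L$, and $(\sigma,p)^c$ to be
true only if $p\le\len_L(\sigma)$.

\medskip\noindent{\em The first layer.}
A {\em record} is a triple $(\sigma,w,\pos(\sigma,w))$, where $\sigma$ is a
side, $w\in Q$ and $\pos(\sigma,w)$ is finite. There are at most $S=1860k^2$
records, each of $O(\log k)$ bits. Identify them with distinct left vertices of
the graph given by Proposition~\ref{guv} for $S$ and $K$. Each right vertex
yields the list of records adjacent to it, and we discard the empty lists. By
Hall's theorem, any set of at most $K$ records can be assigned to distinct
lists containing them.

For each list we add a reader and a vertex, called a {\em slot}. A slot has two
labels. The first consists of free variables and is read as a pair
$(\sigma,p)$. The second is the middle component of the output of its reader.
If this output is $(\sigma',w,p')$, we allow the slot to be true only if
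\begin{equation}\label{sloteq}
\sigma'=\sigma\quad\mbox{and}\quad p'\le p.
\end{equation}
For each side $\sigma$ we add a vertex $\sigma^*$, with an arc from
$e(\sigma)^1_{\vout}$ and with label $(\sigma,\len_L(\sigma))$. Then we add two
routers.
\begin{itemize}
\item In the first, $X$ consists of the vertices $\sigma^*$ and the slots, and
$Y$ consists of the slots. Here the slots use their first labels.
\item In the second, $X$ consists of the slots, with their second labels, and
$Y$ consists of the vertices $w^1_{\vin}$, where $w^1_{\vin}$ has the constant
label $w$.
\end{itemize}
For every bipath $P$ we require that if $P$ is deep, then $q^1_{\vin}$ is true
for both ends $q$ of $P$.

\medskip\noindent{\em The second layer.}
Fix a numbering $x_1\ldots x_m$ of each bipath $P$. For $\pi,\beta\in\{0,1\}$
and $0\le b\le\log_2m$, we call
$$\{x_i\in P:\ i\equiv\pi\!\!\pmod 2\mbox{ and bit $b$ of $i$ is }\beta\}$$
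a {\em class} of $P$. A gap contains at most one vertex of each parity, and
distinct indices differ in some bit. Hence every vertex of $P$ outside the gap
lies in a class disjoint from the gap.

For each class $F$ of $P$ we add a vertex $v_F$, with an arc from $\rho$ and
with arcs to $w^2_{\vin}$ for all $w\in Q$ that have an in-neighbor in $F$. We
allow $v_F$ to be true only if $P$ is deep and $F$ is disjoint from its gap.
Finally, we require that $q^2_{\vin}$ be true for every $q\in Q$.

\medskip\noindent{\em A solution gives a leaf set.}
Take a solution. It describes an admissible set $L$ with $|L|\ge k$. We show
that if $w^c_{\vin}$ is true, then $w$ is $L$-reachable. We do this first for
$c=1$ and then for $c=2$, by induction on the length of a shortest path of true
vertices from $\rho$ to $w^c_{\vin}$. There is nothing to prove for $w=r$. Note
that no arc joins the two layers.

Let $c=1$ and let $q^1_{\vout}$ be the last vertex of this form on the path. It
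is preceded by $q^1_{\vin}$, so $q$ is $L$-reachable by induction, and
$q\notin L$. There are three ways in which the path can continue.
\begin{itemize}
\item[(i)] It goes directly to $w^1_{\vin}$. Then $qw\in A(D)$.
\item[(ii)] It reaches $w^1_{\vin}$ from a vertex $(\sigma,p)^1$ with
$e(\sigma)=q$. Then $\pos(\sigma,w)\le p\le\len_L(\sigma)$.
\item[(iii)] It goes to a vertex $\sigma^*$ with $e(\sigma)=q$, passes one or
more times through the first router to a slot, and goes from the last of these
slots through the second router to $w^1_{\vin}$. By Lemma~\ref{routelemma}(a),
the labels of that slot are $(\sigma,\len_L(\sigma))$ and $w$. The output of
its reader is a record, so (\ref{sloteq}) gives
$\pos(\sigma,w)\le\len_L(\sigma)$.
\end{itemize}
In case (i) it is clear that $w$ is $L$-reachable. In the other cases this
follows from Fact~\ref{sidefact}(a).

Let $c=2$. Either we are in the analogue of case (i) or (ii), or the path is
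$\rho\,v_F\,w^2_{\vin}$ for a class $F$ of a deep bipath $P$. In the latter
case both ends of $P$ are outside $L$, and they are $L$-reachable by what we
proved for $c=1$. Since $F$ avoids the gap, its vertices are $L$-reachable and
outside $L$. So $w$ is $L$-reachable.

All vertices $q^2_{\vin}$ are true. By Fact~\ref{admfact}, $L$ is a leaf set.

\medskip\noindent{\em A leaf set gives a solution.}
Suppose that $(D,r,k)$ is a yes-instance. Encode a leaf set $L$ of size at
least $k$ with at most $K/2$ deep gaps. Let $T$ be an $L$-branching and let
$T^*$ be as in Lemma~\ref{arclemma}. Make $q^1_{\vin}$ true exactly for
$q\in Q\cap V(T^*)$, and make all $q^2_{\vin}$ true. Further, let
\begin{itemize}
\item $q^c_{\vout}$ be true exactly when $q^c_{\vin}$ is true and $q\notin L$;
\item $(\sigma,p)^c$ be true exactly when $e(\sigma)^c_{\vout}$ is true and
$p\le\len_L(\sigma)$;
\item $\sigma^*$ be true exactly when $e(\sigma)^1_{\vout}$ is true;
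\item $v_F$ be true whenever this is allowed.
\end{itemize}

At most $K$ arcs $xw$ of $T^*$ go from a deep bipath to $Q$. For each of them
take the side $\sigma$ given by Fact~\ref{sidefact}(b) and the record
$(\sigma,w,\pos(\sigma,w))$. Assign these records to distinct lists containing
them. Make the corresponding slots true, let their readers output the assigned
records, and give them the first labels $(\sigma,\len_L(\sigma))$. Then
(\ref{sloteq}) holds. The other slots are false, and their readers output any
record from their lists.

If $z_1,\ldots,z_s$ are the true slots with side $\sigma$, we use the first
router to join $\sigma^*$ to $z_1$ and $z_i$ to $z_{i+1}$ for $i<s$. We use the
second router to join each true slot to the vertex $w^1_{\vin}$ named in its
record. Distinct arcs of $T^*$ have distinct heads, so both maps are injective
and Lemma~\ref{routelemma}(b) applies. With the gate variables set to their
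correct values, all clauses are satisfied.

It remains to reach the true vertices from $\rho$. For a true vertex
$w^c_{\vin}$ we use induction on the depth of $w$ in $T$. For every proper
ancestor $q\in Q$ of $w$, the vertices $q^c_{\vin}$ and $q^c_{\vout}$ are true,
and so they are reached by induction. This settles the case when $w=r$ or the
parent of $w$ is in $Q$. Suppose that the parent is on a bipath $P$, and take
$\sigma$ from Fact~\ref{sidefact}(b). If $P$ is shallow, then
$\len_L(\sigma)\in\Lambda(\sigma)$, and we reach $w^c_{\vin}$ from
$e(\sigma)^c_{\vout}$ along true vertices $(\sigma,p)^c$. If $P$ is deep and
$c=1$, we reach it through $\sigma^*$ and the slots. If $P$ is deep and $c=2$,
we reach it through $v_F$, where $F$ is a class that contains the parent of $w$
and avoids the gap. Every other true vertex is an out-neighbor of $\rho$ or, by
construction, lies on a path of true vertices from a true $q^c_{\vin}$. Thus we
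have a solution.

\medskip\noindent{\em Size.}
By (\ref{bineq}) there are $O(kt\log k)=\tO(k^{5/4})$ vertices $(\sigma,p)^c$.
There are $\tO(k)$ classes and at most
$M=\Delta^2K^{1+\varepsilon}=O(k)$ slots. The condition imposed on each of
these vertices, or on the ends of each bipath, takes $\log^{O(1)}k$ gates. The
routers have size $\tO(k)$. The lengths $s_i$ of the lists add up to at most
$\Delta S$. By Lemma~\ref{readlemma} and the Cauchy--Schwarz inequality, the
readers have total size
$$O(\log k)\sum_i\sqrt{s_i}\ \le\ O(\log k)\sqrt{M\Delta S}
\ =\ \tO\big(kK^{(1+\varepsilon)/2}\big)\ =\ \tO(k^{5/4+\varepsilon/4}).$$
Hence the formula has size $O(k^{5/4+\varepsilon})$.

Each vertex $w^c_{\vin}$ has in-degree $\tO(k)$, and all other vertices of $H$
have bounded in-degree. The readers have total length $O(\Delta S\log k)$, and
all other clauses have bounded length. Every step of the construction takes
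polynomial time. So Lemma~\ref{backlemma} yields an equivalent instance with
$O(k^{5/4+\varepsilon})$ vertices and $\tO(k^2)$ arcs.\qed
\end{proof}

\begin{rem}
Random lists remove the $\varepsilon$. Take $2K$ lists and put each record in
$\Delta=\lceil\log_2 3K\rceil$ of them, chosen uniformly and independently. A
fixed set of at most $K$ records is assigned greedily to distinct lists with
probability at least $1-K2^{-\Delta}\ge2/3$. This gives a randomized kernel
with $\tO(k^{5/4})$ vertices that never turns a no-instance into a
yes-instance.
\end{rem}

\section{Discussion and Open Problems}\label{dopsec}

Theorem~\ref{mainth} also applies to the two unrooted problems of
\cite{AFGKS}. These are $k$-DMLOB and $k$-DMLOT, which asks for an out-tree,
not necessarily spanning, with at least $k$ leaves.

\begin{corollary}
For every fixed $\varepsilon>0$, an $n$-vertex instance of $k$-DMLOB or
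$k$-DMLOT can be reduced in polynomial time to $n$ instances of {\sc Rooted}
$k$-DMLOB, each with $O(k^{5/4+\varepsilon})$ vertices, such that it is a
yes-instance if and only if one of them is.
\end{corollary}
\begin{proof}
As in \cite{FFLRSV}, try every root $r$. For $k$-DMLOT, first delete the
vertices not reachable from $r$. An out-tree rooted at $r$ then extends to an
out-branching one vertex at a time, and no step decreases the number of
leaves.\qed
\end{proof}

Our result falls short of the linear kernel asked for in \cite{DT}. Let $\tau$
be the infimum of the numbers $c$ for which {\sc Rooted} $k$-DMLOB has a kernel
with $O(k^c)$ vertices. A kernel with $c<1$ could be iterated to solve the
problem in polynomial time. So, unless $\mathrm{P}=\mathrm{NP}$, we have
$1\le\tau\le5/4$, and we ask for the value of $\tau$. In our proof the exponent
comes from balancing the $kt$ vertices near the ends of the bipaths against the
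cost $k\sqrt K$ of reading $K=O(k/t^2)$ records. A polynomial saving in this
cost, or in the number of records, would lower it.

Finally, the parameter of our kernel is of the same order as its number of
vertices, whereas the rules of \cite{DT} leave $k$ unchanged. We do not know
whether the exponent $5/4$ can be approached by a kernel that does not increase
the parameter.

\begin{thebibliography}{99}

\bibitem{AFGKS} N.~Alon, F.~V.~Fomin, G.~Gutin, M.~Krivelevich and S.~Saurabh.
Spanning directed trees with many leaves. {\em SIAM J. Discrete Math.}
23(1):466--476, 2009.

\bibitem{Benes} V.~E.~Bene\v{s}. {\em Mathematical Theory of Connecting
Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem{BKPS} M.~Bonamy, \L.~Kowalik, Mi.~Pilipczuk and A.~Soca\l a. Linear
kernels for outbranching problems in sparse digraphs. arXiv:1509.01675, 2015.

\bibitem{BoDo} P.~Bonsma and F.~Dorn. Tight bounds and faster algorithms for
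directed max-leaf problems. arXiv:0804.2032, 2008.

\bibitem{DGKY} J.~Daligault, G.~Gutin, E.~J.~Kim and A.~Yeo. FPT algorithms and
kernels for the directed $k$-leaf problem. arXiv:0810.4946, 2008.

\bibitem{DT} J.~Daligault and S.~Thomass\'e. On finding directed trees with
many leaves. In {\em Proc. IWPEC 2009}, pages 86--97. Numbering as in
arXiv:0904.2658.

\bibitem{EFLR} V.~Estivill-Castro, M.~Fellows, M.~Langston and F.~Rosamond. FPT
is P-time extremal structure I. In {\em Proc. ACiD 2005}.

\bibitem{FFLRSV} H.~Fernau, F.~V.~Fomin, D.~Lokshtanov, D.~Raible, S.~Saurabh
and Y.~Villanger. Kernel(s) for problems with no kernel: on out-trees with many
leaves. In {\em Proc. STACS 2009}. arXiv:0810.4796.

\bibitem{GUV} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and
randomness extractors from Parvaresh--Vardy codes. {\em J. ACM} 56(4), 2009.

\bibitem{IKOS} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky and A.~Sahai. Batch codes
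and their applications. In {\em Proc. STOC 2004}.

\bibitem{KLR} J.~Kneis, A.~Langer and P.~Rossmanith. A new algorithm for
finding trees with many leaves. In {\em Proc. ISAAC 2008}.

\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After
ETH: foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\bibitem{SX} Sheng and Xiao. Randomized element kernel for $d$-Hitting Set,
2026, as described in \cite[Section 1.2]{KPSXZ} (reference SX26 there).

\bibitem{meta} A kernelization meta-theorem for $H$-free edge modification.
Preprint, arXiv:2612.50795.

\bibitem{fvs} Subquadratic vertex kernels and lower bounds for Feedback Vertex
Set. Preprint, arXiv:2612.39206.

\end{thebibliography}

\end{document}
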